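# Corepresentability of Galois extensions via descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Keidar's theorem that faithful Galois extensions, indexed by an anima $A$ with dualizable path animae, are classified by colimit-preserving symmetric monoidal functors out of $A$-local systems. We first prove Galois descent by writing down an inverse to base change. The classification follows because every symmetric monoidal retraction $\mathcal C^A\to\mathcal C$ preserving colimits is affine. The proof needs no coalgebras or dualizing objects, and does not use Rognes' theorem that Galois extensions are dualizable.

## 1 Introduction

A finite Galois extension of commutative rings $k\to R$ with group $G$ can be described in three ways. It is a $k$-algebra with $G$-action satisfying $k\simeq R^{hG}$ and $R\otimes_kR\simeq\prod_GR$. It is an algebra along which semilinear $G$-modules descend to $k$-modules [CHR65]. Finally, it is a fiber functor on representations of $G$ [DM82, Theorem 3.2].

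Rognes carried the first description into homotopy theory [Rog08], and Barthel, Carmeli, Schlank and Yanovski replaced $\mathrm BG$ by an arbitrary anima [BCSY24]. Keidar recently obtained the other two descriptions in this generality [Kei26a]. The third is a main input to his work on chromatic Galois theory [Kei26b].

All categories below are $(\infty,1)$-categories. A *tensor functor* is a morphism of $\mathrm{CAlg}(\mathrm{Pr})$, that is, a colimit-preserving symmetric monoidal functor between presentably symmetric monoidal categories. A map of animae $f$ gives adjunctions $f_!\dashv f^*\dashv f_*$ on local systems. We use these for the points $a\colon\mathrm{pt}\to A$, the diagonal $\Delta\colon A\to A\times A$, and the map $A\to\mathrm{pt}$, which is also named $A$.

**Definition 1.1** ([BCSY24, Definition 2.25]). Let $\mathcal C\in\mathrm{CAlg}(\mathrm{Pr})$. An object $R\in\mathrm{CAlg}(\mathcal C)^A=\mathrm{CAlg}(\mathcal C^A)$ is an *$A$-Galois extension* if the following two maps are invertible:

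- **(G1)** the map $\mathbb 1\to A_*R$ adjoint to the unit of $R$;
- **(G2)** the map $R\boxtimes R\to\Delta_*R$ adjoint to the multiplication of $R$.

It is *faithful* if $R\otimes A^*(-)\colon\mathcal C\to\mathcal C^A$ is conservative. The faithful $A$-Galois extensions form an anima $\mathrm{Gal}_A(\mathcal C)$.

**Definition 1.2.** The anima $A$ is *$\mathcal C$-$\Omega$-dualizable* if the constant colimit $\mathbb 1_{\mathcal C}[\mathrm{Path}_{ab}A]$ is dualizable for all $a,b\in A$. We put
$$\mathrm{triv}_A:=\Delta_*\mathbb 1\;\in\;\mathrm{CAlg}(\mathcal C^{A\times A})=\mathrm{CAlg}(\mathcal C^A)^A .$$
Its value at $a$, taken in the first coordinate, is $a_*\mathbb 1$.

### 1.1 Main results

We give a new proof of the main theorem of [Kei26a]. For $\mathcal B\in\mathrm{CAlg}(\mathrm{Pr})$, write $\mathrm{Map}^{\otimes}_{\mathcal B}$ for mapping animae in $\mathrm{CAlg}(\mathrm{Pr})_{\mathcal B/}$.

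**Theorem A** ([Kei26a, Theorem 2.37]; Theorem 4.3). *Let $u\colon\mathcal B\to\mathcal C$ be a tensor functor and let $A$ be $\mathcal B$-$\Omega$-dualizable. Then*
$$\mathrm{Map}^\otimes_{\mathcal B}(\mathcal B^A,\mathcal C)\longrightarrow\mathrm{Gal}_A(\mathcal C),\qquad F\longmapsto F^A(\mathrm{triv}_A)$$
*is well defined and is a natural isomorphism. Its inverse takes $R$ to $A_*(R\otimes u^A(-))$.*

The original proof classifies oplax symmetric monoidal functors by coalgebras, and singles out the symmetric monoidal ones by coGalois conditions. Most of the work then lies in passing from coalgebras to algebras [Kei26a, §2.3]. This requires extending three results of Rognes [Rog08, Propositions 6.2.1, 6.4.7 and 6.3.3]:

1. a Galois extension is dualizable;
2. its dual is its twist by the dualizing object of $A$;
3. it is faithful exactly when its norm map is invertible.

Our proof uses none of these steps. We do not reprove the coGalois classification or the results on non-faithful extensions, which are not part of Theorem A.

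#### Galois descent

We start from the following statement. Its "only if" direction is deduced *from* Theorem A in [Kei26a, Theorem 3.20]. Earlier cases appear in [Ban13], [Mat16, Theorem 9.4], [GL21, §6] and [BMCSY23, Proposition 3.11].

**Theorem B** (Theorem 3.2). *Let $A$ be $\mathcal C$-$\Omega$-dualizable. Then $R\in\mathrm{CAlg}(\mathcal C^A)$ is a faithful Galois extension if and only if*
$$R\otimes A^*(-)\colon\mathcal C\longrightarrow\mathrm{Mod}_R(\mathcal C^A)$$
*is an equivalence.*

The obstacle is that tensoring with $R_a$ does not obviously commute with the limit $A_*$. We avoid it by applying $A_*$ only to the modules $a_!\mathbb 1\otimes M$. These are retracts of coinduced modules, for which descent comes directly from (G2). Since $M$ is the colimit of these modules, the inverse of base change should be
$$M\longmapsto\operatorname*{colim}_{a\in A}A_*(a_!\mathbb 1\otimes M).$$
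Faithfulness and (G1) show that it is.

#### Affineness of retractions

By Theorem B, a faithful Galois extension gives a tensor functor $\mathcal C^A\to\mathrm{Mod}_R(\mathcal C^A)\simeq\mathcal C$ that retracts $A^*$. Conversely, we show that every such retraction is base change along an algebra (Proposition 2.4). Algebras embed fully faithfully into categories under $\mathcal C^A$ by passing to modules. For $\mathcal B=\mathcal C$, the two sides of Theorem A are therefore the same full subcategory of $\mathrm{CAlg}(\mathrm{Pr})_{\mathcal C^A/}$.

### 1.2 Organization

Section 2 proves that retractions are affine. Section 3 proves Theorem B, and Section 4 deduces Theorem A. No result of [Kei26a] or [Rog08] is used. Apart from basic facts on modules and duals, the only input is the embedding just mentioned, which we state as Proposition 4.1.

### 1.3 Acknowledgments

The plan of the proof has a classical model in Hopf–Galois theory. Schneider characterizes faithfully flat Galois extensions by descent [Sch90], and Ulbrich relates them to fiber functors [Ulb89].

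The step from Lemma 2.3 to Proposition 2.4 is the standard criterion of [MNN17, Proposition 5.29] and [BCSY24, Proposition 2.5], whose proof we repeat in our case. For the particular retractions $a^*$, affineness is shown in [Kei26a, §3.2]. Our formula for the inverse of base change is modeled on the description of the norm as an assembly map [Kle01], [NS18, §I.4], though we need no result about norms.

*AI disclosure.* This note was written by an AI model.

## 2 Retractions and affineness

In this section we study tensor functors that retract $A^*\colon\mathcal C\to\mathcal C^A$. Until Section 4.2, we fix $\mathcal C\in\mathrm{CAlg}(\mathrm{Pr})$ and a $\mathcal C$-$\Omega$-dualizable anima $A$.

### 2.1 Projection maps and generators

Let $\mathcal E\in\mathrm{CAlg}(\mathrm{Pr})$ and $R\in\mathrm{CAlg}(\mathcal E)$. We use the following basic facts from [HA]. The functor $R\otimes-\colon\mathcal E\to\mathrm{Mod}_R(\mathcal E)$ is a tensor functor whose image generates under colimits. The forgetful functor is conservative and preserves colimits. Commutative algebras in $\mathrm{Mod}_R(\mathcal E)$ are commutative algebras under $R$.

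Let $F$ be a tensor functor with right adjoint $G$ and counit $\varepsilon$. The *projection map*
$$\pi_{Y,X}\colon Y\otimes GX\longrightarrow G(FY\otimes X)$$
is the map adjoint to $FY\otimes\varepsilon_X$, so that
$$\varepsilon_{FY\otimes X}\circ F(\pi_{Y,X})\;\simeq\;FY\otimes\varepsilon_X.\tag{1}$$
The same definition applies to any linear left adjoint between module categories. Being mates, projection maps are compatible with composition of adjunctions and with tensor products in $Y$.

If $Y$ is dualizable, then $\pi_{Y,X}$ is invertible [FHM03, Proposition 3.2]. Indeed, maps from $Z$ to either side are maps $(FY)^\vee\otimes FZ\to X$.

**Lemma 2.1.** *Put $P_a:=a_!\mathbb 1=\mathbb 1[\mathrm{Path}_{a,-}A]\in\mathcal C^A$, functorially in $a\in A$.*

1. *$P_a$ is dualizable, with dual $a_*\mathbb 1$.*
2. *For $X\in\mathcal C$ we have $a_!X\simeq P_a\otimes A^*X$, and these objects generate $\mathcal C^A$ under colimits.*
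3. *$\operatorname{colim}_{a\in A}P_a\simeq\mathbb 1$.*

*Proof.* By hypothesis $P_a$ is pointwise dualizable, so it is dualizable [HA, Proposition 4.6.1.11]. For $Y\in\mathcal C^A$, consider the canonical map $a_!Y_a\to P_a\otimes Y$. At $b$, it is the colimit over all paths from $a$ to $b$ of the transport isomorphisms $Y_a\to Y_b$. Hence $a_!a^*\simeq P_a\otimes-$.

Passing to right adjoints gives the first claim. Taking $Y=A^*X$ gives the second, since the right adjoints $a^*$ of the $a_!$ are jointly conservative. For the third, $\operatorname{colim}_a\mathrm{Path}_{ab}A$ is contractible for each $b$. So $\operatorname{colim}_a\mathrm{Path}_{a,-}A$ is the terminal local system of animae, and we apply $\mathbb 1[-]$. ∎

### 2.2 Retractions are affine

**Definition 2.2.** A *retraction* is a point of $\mathrm{Map}^\otimes_{\mathcal C}(\mathcal C^A,\mathcal C)$. Equivalently, it is a tensor functor $F\colon\mathcal C^A\to\mathcal C$ with an identification of tensor functors $FA^*\simeq\mathrm{id}$.

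Each $a^*$ is a retraction, so the next lemma applies in particular to $G=a_*$.

**Lemma 2.3.** *The right adjoint $G$ of a retraction $F$ preserves colimits, and all its projection maps $\pi_{Y,X}$ are invertible.*

*Proof.* For $b\in A$, the functor $b^*G$ is right adjoint to the $\mathcal C$-linear functor
$$Fb_!\;\simeq\;F(P_b)\otimes-\;\colon\;\mathcal C\longrightarrow\mathcal C .$$
The object $F(P_b)$ is dualizable. So $b^*G\simeq F(P_b)^\vee\otimes-$ preserves colimits, and its projection maps $Z\otimes b^*GX\to b^*G(Z\otimes X)$ are invertible. By compatibility with composition, these are the maps $b^*\pi_{A^*Z,X}$. As $b$ is arbitrary, $G$ preserves colimits and $\pi_{A^*Z,X}$ is invertible.

Now consider the class of $Y\in\mathcal C^A$ such that $\pi_{Y,X}$ is invertible for all $X$. It contains the objects $A^*Z$ and the dualizable objects $P_a$. It is closed under tensor products, and it is closed under colimits because $G$ preserves them. By Lemma 2.1(2), it is all of $\mathcal C^A$. ∎

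**Proposition 2.4.** *Let $F$ be a retraction with right adjoint $G$, and put $R:=G\mathbb 1\in\mathrm{CAlg}(\mathcal C^A)$. Then $F$ factors in $\mathrm{CAlg}(\mathrm{Pr})$ as*
$$\mathcal C^A\xrightarrow{\;R\otimes-\;}\mathrm{Mod}_R(\mathcal C^A)\xrightarrow{\;\bar F\;}\mathcal C,$$
*with $\bar F$ an equivalence.*

*Proof.* The counit $FR\to\mathbb 1$ is a map of commutative algebras, and $\bar F(M):=\mathbb 1\otimes_{FR}FM$ gives the factorization. The right adjoint $\bar G$ of $\bar F$ takes $X$ to $GX$ with its $G\mathbb 1$-module structure. It preserves colimits by Lemma 2.3.

On a free module $Y\otimes R$, the unit of $\bar F\dashv\bar G$ is the $R$-linear extension of $Y\to GFY$. This is $\pi_{Y,\mathbb 1}$, which is invertible by Lemma 2.3. Free modules generate under colimits, so $\bar F$ is fully faithful. It is essentially surjective because $FA^*\simeq\mathrm{id}$. ∎

## 3 Galois descent

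In this section we prove Theorem B. For $R\in\mathrm{CAlg}(\mathcal C^A)$, consider the tensor functor
$$L=L_R:=R\otimes A^*(-)\colon\mathcal C\longrightarrow\mathrm{Mod}_R(\mathcal C^A).$$
Its right adjoint $\Gamma$ applies $A_*$ to the underlying local system. From now on $\eta$ and $\varepsilon$ denote the unit and counit of $L\dashv\Gamma$.

### 3.1 The Galois conditions

By definition, $R$ is faithful if and only if $L$ is conservative, and (G1) says that $\eta_{\mathbb 1}$ is invertible. Condition (G2) concerns the counit. To express it, note that $a^*\dashv a_*$ lifts to an adjunction between $R$-modules and $R_a$-modules.

**Lemma 3.1.** *Condition (G2) holds if and only if $\varepsilon$ is invertible at $a_*R_a$ for every $a\in A$. In that case, $\varepsilon$ is invertible at $P_a\otimes M$ for every $a\in A$ and every $R$-module $M$.*

*Proof.* The composite $a^*L=R_a\otimes-$ is the free module functor. Its right adjoint $\Gamma a_*$ is therefore the forgetful functor, and the counit of the composite adjunction is the action map. So for an $R_a$-module $V$, the map
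$$\varepsilon_{a_*V}\colon R\otimes A^*V\longrightarrow a_*V\tag{2}$$
is adjoint to the action $R_a\otimes V\to V$. For $V=R_a$, Beck–Chevalley identifies it with the restriction of $R\boxtimes R\to\Delta_*R$ to $\{a\}\times A$. This proves the first claim.

Assume (G2). For a free module $V=X\otimes R_a$, the map (2) is the composite
$$A^*X\otimes R\otimes A^*R_a\xrightarrow{\;\mathrm{id}\otimes\varepsilon_{a_*R_a}\;}A^*X\otimes a_*R_a\xrightarrow{\;\pi\;}a_*(X\otimes R_a),$$
since both are adjoint to $X$ tensored with the multiplication of $R_a$. By Lemma 2.3 for $a^*$, this composite is invertible, and both sides of (2) preserve colimits in $V$. Hence (2) is invertible for every $V$.

By a triangle identity, $P_a$ is a retract of $P_a\otimes P_a^\vee\otimes P_a$. So the $R$-module $P_a\otimes M$ is a retract of $N\otimes P_a^\vee$, where $N:=P_a\otimes P_a\otimes M$. Lemmas 2.1(1) and 2.3 give
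$$N\otimes P_a^\vee\;\simeq\;N\otimes a_*\mathbb 1\xrightarrow[\sim]{\;\pi\;}a_*N_a .$$
Here $\pi$ is $R$-linear, being adjoint to the $R_a$-linear map $N_a\otimes a^*a_*\mathbb 1\to N_a$. Thus $\varepsilon_{P_a\otimes M}$ is a retract of the isomorphism $\varepsilon_{a_*N_a}$. ∎

### 3.2 The inverse of base change

**Theorem 3.2.** *The algebra $R$ is a faithful $A$-Galois extension if and only if $L_R$ is an equivalence.*

*Proof.* If $L$ is an equivalence, then it is conservative and $\eta,\varepsilon$ are invertible. So $R$ is faithful and satisfies (G1), and it satisfies (G2) by Lemma 3.1.

Conversely, let $R$ be a faithful Galois extension. Define
$$H\colon\mathrm{Mod}_R(\mathcal C^A)\longrightarrow\mathcal C,\qquad H(M):=\operatorname*{colim}_{a\in A}\Gamma(P_a\otimes M).$$
Lemmas 3.1 and 2.1(3) give a natural isomorphism
$$LH(M)\;\simeq\;\operatorname*{colim}_aL\Gamma(P_a\otimes M)\xrightarrow[\sim]{\;\varepsilon\;}\operatorname*{colim}_a\,(P_a\otimes M)\;\simeq\;M.\tag{3}$$

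To compute $HL$, consider the projection map of $L\dashv\Gamma$,
$$\pi\colon X\otimes\Gamma(P_a\otimes R)\longrightarrow\Gamma(P_a\otimes LX).$$
Equation (1) reads $\varepsilon_{P_a\otimes LX}\circ L\pi\simeq LX\otimes_R\varepsilon_{P_a\otimes R}$. Both counits are invertible by Lemma 3.1. Hence $L\pi$ is invertible, and so is $\pi$ by faithfulness. Taking the colimit over $a$ gives, naturally in $X$,
$$X\otimes H(R)\;\simeq\;HL(X).\tag{4}$$

It remains to identify $H(R)$. Let $h\colon H(R)\to\Gamma R$ be adjoint to the isomorphism (3) for $M=R$, so that $\varepsilon_R\circ Lh$ is invertible. Since $\varepsilon_R\circ L\eta_{\mathbb 1}\simeq\mathrm{id}$, condition (G1) makes $\varepsilon_R$ invertible. Hence $Lh$ is invertible, and so is $h$ by faithfulness. Therefore $H(R)\simeq\Gamma R\simeq\mathbb 1$.

Now (3) and (4) show that $H$ is inverse to $L$. ∎

## 4 Galois corepresentability

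We prove Theorem A for $\mathcal B=\mathcal C$ in Section 4.1, and pass to a general base in Section 4.2.

### 4.1 Classification of retractions

We use the following general fact about module categories.

**Proposition 4.1** ([HA, Corollary 4.8.5.21]). *For $\mathcal E\in\mathrm{CAlg}(\mathrm{Pr})$, the functor*
$$\mathrm{CAlg}(\mathcal E)\longrightarrow\mathrm{CAlg}(\mathrm{Pr})_{\mathcal E/},\qquad R\longmapsto\big(R\otimes-\colon\mathcal E\to\mathrm{Mod}_R(\mathcal E)\big)$$
*is fully faithful.*

**Proposition 4.2.** *There is an isomorphism of animae*
$$\mathrm{Gal}_A(\mathcal C)\xrightarrow{\;\sim\;}\mathrm{Map}^\otimes_{\mathcal C}(\mathcal C^A,\mathcal C),\qquad R\longmapsto F_R:=L_R^{-1}\circ(R\otimes-)\simeq A_*(R\otimes-),$$
*with inverse $F\mapsto F^A(\mathrm{triv}_A)$.*

*Proof.* Let $\mathcal Q\subseteq\mathrm{CAlg}(\mathrm{Pr})_{\mathcal C^A/}$ be the full subcategory of those $q\colon\mathcal C^A\to\mathcal D$ for which $qA^*$ is an equivalence. This is the category of maps from $\mathcal C^A$ to an initial object of $\mathrm{CAlg}(\mathrm{Pr})_{\mathcal C/}$. Initial objects form a contractible anima, so $q\mapsto(qA^*)^{-1}q$ identifies $\mathcal Q$ with $\mathrm{Map}^\otimes_{\mathcal C}(\mathcal C^A,\mathcal C)$.

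Consider the embedding of Proposition 4.1 for $\mathcal E=\mathcal C^A$. Its essential image contains $\mathcal Q$ by Proposition 2.4. The preimage of $\mathcal Q$ consists of the faithful Galois extensions by Theorem 3.2. So the embedding restricts to an isomorphism $\mathrm{Gal}_A(\mathcal C)\simeq\mathcal Q$, and this is the map $R\mapsto F_R$. The second formula for $F_R$ holds because $L_R^{-1}\simeq\Gamma$.

To identify the inverse, it suffices to give an isomorphism $R\simeq F_R^A(\mathrm{triv}_A)$ in $\mathrm{CAlg}(\mathcal C)^A$, naturally in $R\in\mathrm{Gal}_A(\mathcal C)$. We have algebra maps $\mathrm{pr}_i^*R\to\Delta_*R$ adjoint to $\mathrm{id}_R$, and $\Delta_*\mathbb 1\to\Delta_*R$ induced by the unit. Tensor products of commutative algebras are coproducts, so these give maps of algebras under $\mathrm{pr}_2^*R$, natural in $R$:
$$\mathrm{pr}_2^*R\otimes\mathrm{pr}_1^*R\longrightarrow\Delta_*R\longleftarrow\mathrm{pr}_2^*R\otimes\Delta_*\mathbb 1.\tag{5}$$
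The left map is invertible by (G2). The right map restricts on $\{a\}\times A$ to the projection map $R\otimes a_*\mathbb 1\to a_*R_a$, so it is invertible by Lemma 2.3.

An algebra under $\mathrm{pr}_2^*R$ is an $A$-local system, indexed by the first coordinate, of commutative algebras in $\mathrm{Mod}_R(\mathcal C^A)$. In these terms, (5) is an isomorphism
$$L_R^A(R)\;\simeq\;(R\otimes-)^A(\mathrm{triv}_A).$$
Applying $L_R^{-1}$ pointwise gives $R\simeq F_R^A(\mathrm{triv}_A)$. ∎

### 4.2 Change of base and naturality

**Theorem 4.3.** *Let $u\colon\mathcal B\to\mathcal C$ be a tensor functor and let $A$ be $\mathcal B$-$\Omega$-dualizable. Then $F\mapsto F^A(\mathrm{triv}_A)$ is an isomorphism*
$$\mathrm{Map}^\otimes_{\mathcal B}(\mathcal B^A,\mathcal C)\xrightarrow{\;\sim\;}\mathrm{Gal}_A(\mathcal C),$$
*natural in $\mathcal C\in\mathrm{CAlg}(\mathrm{Pr})_{\mathcal B/}$. Its inverse takes $R$ to $A_*(R\otimes u^A(-))$.*

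*Proof.* Tensor functors preserve duals, so $A$ is $\mathcal C$-$\Omega$-dualizable. For the same reason, the canonical algebra map $u^{A\times A}(\Delta_*\mathbb 1_{\mathcal B})\to\Delta_*\mathbb 1_{\mathcal C}$ is invertible. Indeed, at $(a,b)$ it is the comparison
$$u\big(\mathbb 1_{\mathcal B}[\mathrm{Path}_{ab}A]^\vee\big)\longrightarrow\mathbb 1_{\mathcal C}[\mathrm{Path}_{ab}A]^\vee .$$
Thus $u$ carries $\mathrm{triv}_A$ over $\mathcal B$ to $\mathrm{triv}_A$ over $\mathcal C$.

For every $\mathcal E\in\mathrm{CAlg}(\mathrm{Pr})$, the category $\mathcal E^A$ is the coproduct $\mathrm{An}^A\otimes\mathcal E$ in $\mathrm{CAlg}(\mathrm{Pr})$, by [HA, Proposition 4.8.1.17]. Hence precomposition with $u^A$ is an isomorphism
$$\mathrm{Map}^\otimes_{\mathcal C}(\mathcal C^A,\mathcal C)\xrightarrow{\;\sim\;}\mathrm{Map}^\otimes_{\mathcal B}(\mathcal B^A,\mathcal C).$$
By the previous paragraph it commutes with evaluation at $\mathrm{triv}_A$. Proposition 4.2 now gives the isomorphism and the formula for its inverse.

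Finally, evaluation at $\mathrm{triv}_A$ is a natural transformation $\mathrm{Map}^\otimes_{\mathcal B}(\mathcal B^A,-)\to(\mathrm{CAlg}(-)^A)^{\simeq}$. We have shown that at each $\mathcal C$ it is an isomorphism onto the union of components $\mathrm{Gal}_A(\mathcal C)$. So $\mathrm{Gal}_A(-)$ is a subfunctor of the target, and the isomorphism is natural. ∎

**Remark 4.4.** The isomorphism is also compatible with maps $f\colon A\to A'$ of $\mathcal C$-$\Omega$-dualizable animae. By Proposition 2.4 and the proof of Proposition 4.2, a retraction $F$ with right adjoint $G$ classifies $R=G\mathbb 1$. The retraction $Ff^*$ has right adjoint $f_*G$, so it classifies $f_*R$. This is the functoriality in $A$ described in [Kei26a, §3.4].

**Remark 4.5.** Dualizability of a faithful Galois extension is now a consequence of the classification, since $R_a\simeq F_R(a_*\mathbb 1)\simeq F_R(P_a)^\vee$.
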